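# Generic blow-up in the nonlinear stage of modulation instability for the nonlocal nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a typical solution of the integrable nonlocal nonlinear Schrödinger equation
$$iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0,\qquad \sigma=\pm1,$$
blows up in finite time. For $\sigma=1$, this happens for an open dense set of perturbations of the plane wave $Ae^{2iA^2t}$, in every Sobolev space with a subexponential weight and in the Schwartz space. For both signs, it happens for an open dense set of data in $H^s(\mathbb T)$ and in $H^s(\mathbb R)$, $s\ge1$. There are no smallness or spectral assumptions. The proofs combine a topological obstruction to solving the associated Riemann–Hilbert problem with a rigidity property of finite-gap solutions.

## 1. Introduction

This paper concerns the lifespan of solutions of the nonlocal nonlinear Schrödinger (NNLS) equation
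$$iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0,\qquad q(x,0)=q_0(x),\tag{1.1}$$
under one of the boundary conditions
$$q(x,t)\to Ae^{2iA^2t},\quad x\to\pm\infty\qquad(\sigma=1,\ A>0),\tag{1.2a}$$
$$q(x+2\pi,t)=q(x,t)\qquad(\sigma=\pm1),\tag{1.2b}$$
$$q(x,t)\to0,\quad x\to\pm\infty\qquad(\sigma=\pm1).\tag{1.2c}$$
Any other period reduces to $2\pi$ by scaling.

Ablowitz and Musslimani [2] found (1.1) as a $PT$-symmetric reduction of the AKNS system. For even data it is the classical NLS equation, the standard model of modulation instability (MI). Biondini and Mantzavinos [4] computed the asymptotic stage of MI for the classical equation. Rybalko and Shepelsky [15], building on [1], did so for (1.1), (1.2a) with compactly supported perturbations satisfying certain spectral assumptions. Their formulas describe the solution of a Riemann–Hilbert (RH) problem at large times. As they point out, the solution of the Cauchy problem may become singular before then.

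Both outcomes occur. Explicit singular solutions appear in [1, 2, 19]. Genoud [13] used such solutions to show that zero and the NLS solitons are unstable by blow-up for $\sigma=1$. Santini [17] studied small periodic perturbations of the plane wave and found that the first rogue wave is regular for some data and singular for others. Global solutions on zero background are known for weighted data that are small in $L^1$ [20] and for data with one-sided Fourier support [5]. Continuation past singularities is studied in [16].

To our knowledge, it has not been determined which outcome is typical. We show that blow-up is. The precise statements are Theorems 1–3 in Section 3.

**Theorem 1′** (Localized perturbations). *For an open dense set of perturbations $q_0-A$, the solution of (1.1), (1.2a) blows up in finite time. This holds in the Schwartz space and in every Sobolev space with a subexponential weight.*

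**Theorem 2′** (Periodic data). *For either sign, the solution of (1.1), (1.2b) blows up in finite time for an open dense set of data in $H^s(\mathbb T)$, $s\ge1$, and in $C^\infty(\mathbb T)$.*

**Theorem 3′** (Zero background). *For either sign, the same holds for (1.1), (1.2c) in $H^s(\mathbb R)$, $s\geq1$.*

**Remark 1.** Thus every global solution is unstable by blow-up, and a generic perturbation of the plane wave never reaches the asymptotic stage of MI as a classical solution. The regular behavior found in [17] is generically transient. The weights in Theorem 1′ reflect MI: on zero background, small weighted data give global solutions [20].

**Remark 2.** Theorem 2′ does not rely on MI, and it covers arbitrarily small data and the defocusing sign. Heuristically, the resonant part of (1.1) gives
$$\tfrac{d}{dt}\ln|\hat q_n|=2\sigma\,\mathrm{Im}\big(\hat q_n\overline{\hat q_{-n}}\big),$$
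so the actions are not real and some modes drift away. The proof, which works for data of any size, shows that a bounded finite-gap solution with nonzero momentum has unstable modes of arbitrarily high frequency.

**Remark 3.** Several tools come from earlier work. Contours that approach the real axis were used for non-decaying NLS data by Kotani, Wang, Xu and Zhang [14], who prove that the resulting Toeplitz operators are invertible for the classical reductions. We use such contours to prove non-invertibility. Enclosing the spectrum in a circle follows [3, 22]. Darboux transformations at double points go back to [8], and the averaging identity in Appendix C is of the type used in [10]. Appendix B adapts the Lyapunov–Schmidt method for periodic Dirac operators [7].

**Remark 4.** Genericity here is topological; we do not prove a statement about almost all data. We also do not decide whether global solutions can fill an open set in a space with a rapidly growing exponential weight, or among perturbations supported in a fixed interval.

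Section 2 gives an RH criterion for blow-up that is stable under perturbations. Section 3 applies it to the three problems. The longer proofs are in the appendices.

## 2. Inverse scattering transform and the Riemann–Hilbert problem

### 2.1 Direct scattering

With $r(x,t)=\sigma\bar q(-x,t)$, equation (1.1) becomes
$$iq_t+q_{xx}+2q^2r=0,\qquad -ir_t+r_{xx}+2r^2q=0.\tag{2.1}$$
In this section $q$ and $r$ are independent. The Lax pair is
$$\Phi_x=\mathcal U\Phi,\qquad \Phi_t=\mathcal V\Phi,\qquad \mathcal U=-ik\sigma_3+U,\qquad \mathcal V=2k\,\mathcal U+V,\tag{2.2}$$
$$U=\begin{pmatrix}0&q\\-r&0\end{pmatrix},\qquad V=\begin{pmatrix}iqr&iq_x\\ ir_x&-iqr\end{pmatrix}.$$
Put $\vartheta(x,t)=kx+2k^2t$. A solution of (2.1) on $\mathbb R\times[t_0,t_1]$ is *classical* if $q$, $r$ and their first two $x$-derivatives are continuous and bounded.

**Proposition 1.** *Let $U^0$ and $u\in C^1(\mathbb R)$ be off-diagonal. Suppose that the $x$-equation with potential $U^0$ has a solution $N(x)e^{-i\mu x\sigma_3}$ with $\operatorname{Im}\mu\ne0$, and that $|U^0|,|u|,|N^{\pm1}|\le B$. Put*
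$$\varepsilon(x)=\frac1{|k|}\int_{\mathbb R}e^{-2|\operatorname{Im}\mu||x-y|}\big(|u|+|u'|\big)(y)\,dy.$$
*There is $C=C(B)$ such that, if $|k|\ge C$ and $\sup\varepsilon\le1/C$, then some matrix $\mathcal N(x)$ satisfies*
$$|\mathcal N(x)-I|\le C\big(\varepsilon(x)+|u(x)|/|k|\big)\tag{2.3}$$
*and has the following property. For $\pm\operatorname{Im}\mu>0$ and the potential $U^0+u$, the solutions decaying as $x\to\mp\infty$ are those proportional to the first column of $N\mathcal N$. Those decaying as $x\to\pm\infty$ are proportional to the second. If $N$ and $\mu$ are analytic in $k$, so is $\mathcal N$.*

*Proof.* Let $S=I+\sigma_3u/(2ik)$. The substitution $\Phi=SN\varphi$ cancels $u$ to leading order and gives
$$\varphi_x=(-i\mu\sigma_3+W)\varphi,\qquad |W|\le C(|u|+|u'|)/|k|.$$
Let $\operatorname{Im}\mu>0$; the other case is symmetric. The Riccati equation for $n_1=\varphi_2/\varphi_1$ can be written as
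$$n_1(x)=\int_{-\infty}^xe^{2i\mu(x-y)}\big(W_{21}+(W_{22}-W_{11})n_1-W_{12}n_1^2\big)\,dy.$$
The right side is a contraction on the unit ball of $L^\infty$, and the fixed point satisfies $|n_1|\le C\varepsilon$. Integrating from $+\infty$ gives $n_2=\varphi_1/\varphi_2$ in the same way.

The integral of $|W|$ over any interval of length $1/\operatorname{Im}\mu$ is at most $C\sup\varepsilon$. Hence the first solution grows exponentially as $x$ increases, and the second as $x$ decreases. Take $\mathcal N=N^{-1}SN\left(\begin{smallmatrix}1&n_2\\ n_1&1\end{smallmatrix}\right)$. ∎

Call $h:\mathbb R\to(0,\infty)$ *admissible* if it is 1-Lipschitz and $\xi h(\xi)$ is bounded. Put
$$D=\{k:\ |\operatorname{Im}k|>h(\operatorname{Re}k)\},\qquad \Gamma=\partial D.$$
Both $\operatorname{Im}k$ and $\operatorname{Im}k^2$ are bounded outside $D$.

A *Weyl matrix* for data $(q,r)(\cdot,t_0)$ is a matrix $Q(k)$, analytic in $D$ and continuous in $\overline D$, with $Q^{\pm1}$ bounded and the following property. For $\pm\operatorname{Im}k$ large, its first and second columns are the values at $x=0$ of solutions decaying as $x\to\mp\infty$ and $x\to\pm\infty$, respectively.

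**Proposition 2.** *Let $(q,r)$ be classical on $[t_0,t_1]$, with Weyl matrix $Q$ at time $t_0$. Let $\mathcal T$ solve (2.2) with $\mathcal T(0,t_0,k)=I$. For each $(x,t)$, the matrix $\mathcal T$ is bounded in $\mathbb C\setminus D$, and $\mathcal TQe^{i\vartheta(x,t-t_0)\sigma_3}$ is bounded in $D$. So are their inverses.*

*Proof.* The matrix $\mathcal T$ is entire in $k$, has determinant 1, and is $O(e^{C|k|^2})$. For large $k$, the substitution $\Phi=(I+\sigma_3U/(2ik))\varphi$ turns the $t$-equation into $\varphi_t=(-2ik^2\sigma_3+O(1))\varphi$. Together with the $x$-equation, this bounds $\mathcal T$ outside $D$.

Now let $|\operatorname{Im}k|\ge K$ with $K$ large. For fixed $k$, the propagator of the $t$-equation is bounded uniformly in $x$. So the columns of $\mathcal TQ$ are decaying solutions at every time. By Proposition 1 with $U^0=0$, the first column is $\phi\cdot(1,O(1/k))^T$. Then (2.2) gives
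$$(\ln\phi)_x=-ik+O(1/k),\qquad(\ln\phi)_t=-2ik^2+O(1).$$
Hence $\phi e^{i\vartheta(x,t-t_0)}$ is bounded. The second column is treated alike.

The rest of $D$ lies in a horizontal strip, and the matrix is bounded on the boundary of that region. The Phragmén–Lindelöf principle bounds it inside. Its determinant is $\det Q$. ∎

### 2.2 Model solutions

A *germ* is a matrix $P(k)$, analytic for $|k|\ge R_0$ and at infinity, with $P(\infty)=I$ and $\det P=1$. The radius $R_0$ may be increased at will. For $(x,t)\in\mathbb C^2$, consider the RH problem on the circle $\Sigma_0=\{|k|=R_0\}$:
$$M_{\rm out}=M_{\rm in}J,\qquad J=Pe^{i\vartheta\sigma_3},\qquad M_{\rm out}=I+M_1k^{-1}+O(k^{-2}).\tag{2.4}$$
Let $C_\pm$ be the boundary values of the Cauchy integral $C$, with $+$ denoting the exterior. We use the following standard facts [9, 18, 21].

- The operator
$$\mathcal S_0\nu=\nu-(C_-\nu)(J-I)\tag{2.5}$$
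on row vectors in $L^2(\Sigma_0)$ is Fredholm of index zero and entire in $(x,t)$. Its kernel corresponds to row-vector solutions of the jump condition that vanish at infinity. The kernel is trivial exactly when (2.4) is solvable.
- The *singular set* $Z_P\subset\mathbb C^2$, where (2.4) is not solvable, is locally the zero set of a holomorphic function. It does not contain $(0,0)$. The solution is meromorphic in $\mathbb C^2$ and holomorphic off $Z_P$.
- The potential $U_P=i[\sigma_3,M_1]$ gives a solution $(q_P,r_P)$ of (2.1). The matrix $\mathcal T_P=M_{\rm in}$ is entire in $k$, solves (2.2), and equals $I$ at $(0,0)$.

We write $\Psi_P=\mathcal T_PP=M_{\rm out}e^{-i\vartheta\sigma_3}$.

The germ has a *crossing* at a real point $(x_*,t_*)$, $t_*>0$, if near this point $Z_P$ is a holomorphic graph $x=g(t)$ with $g(t_*)=x_*$ and $\operatorname{Im}g'(t_*)\ne0$.

We produce germs by the Darboux transformation. For a column $\psi$ put $\psi^\perp=(-\psi_2,\psi_1)$, so that $\psi^\perp\beta=\det(\psi,\beta)$. Take finitely many distinct points $\lambda_a$, constants $c_a$, and nonvanishing vectors $v_a(k)$ analytic near $\lambda_a$. Put $\psi_a=\mathcal T_Pv_a$ and
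$$K_{ab}=\frac{\psi_a^\perp(\lambda_a)\psi_b(\lambda_b)}{\lambda_b-\lambda_a}\ \ (a\ne b),\qquad K_{aa}=(\psi_a^\perp\partial_k\psi_a)(\lambda_a),\qquad \tau=\det(\delta_{ab}-c_aK_{ab}).$$
The matrix $K$ is symmetric. Where $\tau\ne0$, define
$$\mathcal B=I+\sum_a\frac{\beta_a\psi_a^\perp(\lambda_a)}{k-\lambda_a},\qquad \beta_a=c_a\Big(\psi_a(\lambda_a)+\sum_bK_{ab}\beta_b\Big).\tag{2.6}$$

**Proposition 3.** *If $\tau(0,0)\neq0$, then $\tilde P=\mathcal B(0,0,k)P$ is a germ. A point outside $Z_P$ lies in $Z_{\tilde P}$ exactly when $\tau=0$ there. At the other points outside $Z_P$,*
$$\Psi_{\tilde P}=\mathcal B\Psi_P,\qquad U_{\tilde P}=U_P+i\Big[\sigma_3,\sum_a\beta_a\psi_a^\perp(\lambda_a)\Big].$$

*Proof.* The matrix $n_a=I-c_av_av_a^\perp/(k-\lambda_a)$ has determinant 1 and does not depend on $(x,t)$. The equations for $\beta_a$ say exactly that each $\mathcal B\mathcal T_Pn_a$ is analytic at $\lambda_a$. Hence $\det\mathcal B=1$, and $\mathcal B\mathcal T_P\mathcal B(0,0,k)^{-1}$ is entire. This matrix and $\mathcal BM_{\rm out}$ solve (2.4) for $\tilde P$.

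If $\tau=0$, take $\eta\neq0$ with $\eta_a=c_a(K\eta)_a$. In the same pair of matrices, replace the left factor $\mathcal B$ by the row $\sum_a\eta_a\psi_a^\perp(\lambda_a)/(k-\lambda_a)$. This gives a nonzero solution vanishing at infinity. ∎

### 2.3 Riemann–Hilbert problem

The next proposition shows that a crossing forces nearby solutions to break down. It needs no bound on those solutions at later times.

**Proposition 4.** *Let $P$ have a crossing at $(x_*,t_*)$. There are a rectangle $\mathcal R\subset\mathbb R\times(0,t_*+1)$ and $\delta>0$ with the following property.*

*Let $T\ge0$ with $(0,-T)\notin Z_P$, and let $h$ be admissible with $\overline D\subset\{|k|>2R_0\}$. Suppose that data for (2.1) at time $-T$ have a Weyl matrix*
$$Q=\Psi_P(0,-T,k)\,\mathcal N(k)\,e^{-2ik^2T\sigma_3},$$
*where*
$$\big|e^{-i\vartheta\sigma_3}\mathcal Ne^{i\vartheta\sigma_3}-I\big|\le\delta,\qquad k\in\Gamma,\ (x,t)\in\mathcal R.\tag{2.7}$$
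*Then these data have no classical solution on $[-T,t_*+1]$.*

*Proof.* Choose a finite-rank operator $F=\sum_ja_j\langle\cdot,b_j\rangle$ such that $\mathcal S_0+F$ is invertible near $(x_*,t_*)$. The holomorphic function
$$d=\det\big(\delta_{ij}-\langle(\mathcal S_0+F)^{-1}a_j,b_i\rangle\big)$$
vanishes exactly on $Z_P$. So it is a positive power of $x-g(t)$ times a nonvanishing factor. Since $\operatorname{Im}g'(t_*)\ne0$, it has nonzero winding number along the boundary of a small real rectangle $\mathcal R$ centered at $(x_*,t_*)$.

On $\Sigma=\Sigma_0\cup\Gamma$, extend the jump $J$ by $e^{-i\vartheta\sigma_3}\mathcal Ne^{i\vartheta\sigma_3}$, with $D$ on the $+$ side of $\Gamma$. Define $\mathcal S$ on $L^2(\Sigma)$ by the formula (2.5).

The norms of $C_\pm$ on $L^2(\Sigma)$ are bounded independently of $h$. Indeed, the nontangential maximal function of the Cauchy integral over a 1-Lipschitz graph is bounded in $L^2$ by an absolute constant [6]. One graph of $\Gamma$ lies vertically above the other, and both are at distance at least $R_0$ from $\Sigma_0$.

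If the jump on $\Gamma$ is replaced by $I$, the operator becomes block triangular, with diagonal blocks $\mathcal S_0$ and $I$. By (2.7), $\mathcal S$ differs from that operator by $O(\delta)$ in norm. So for small $\delta$ the operator $\mathcal S+F$ has a uniformly bounded inverse on $\mathcal R$, and the corresponding determinant is $\tilde d=d+O(\delta)$. The function $\tilde d$ is continuous, since $\mathcal S$ is strongly continuous in $(x,t)$. By the winding number, $\tilde d$ vanishes at some point of $\mathcal R$. At that point $\mathcal S\nu=0$ for some $\nu\ne0$.

Suppose that a classical solution exists, with $\mathcal T$ normalized at $(0,-T)$. At the same point put
$$M=\begin{cases}\mathcal T\,\mathcal T_P(0,-T,k),&|k|<R_0,\\ \mathcal T\,\Psi_P(0,-T,k)e^{i\vartheta\sigma_3},&|k|>R_0,\ k\notin\overline D,\\ \mathcal T\,\Psi_P(0,-T,k)\,\mathcal Ne^{i\vartheta\sigma_3},&k\in D.\end{cases}$$
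This matrix has jump $J$ on $\Sigma$, and $M^{\pm1}$ are bounded by Proposition 2. The row $C\nu$ has the same jump. Hence $(C\nu)M^{-1}$ is entire.

This entire function is $O(\operatorname{dist}(k,\Sigma)^{-1/2})$. Its means over unit discs are therefore bounded, so it is bounded. It tends to zero along the imaginary axis, so it vanishes. Thus $\nu=C_+\nu-C_-\nu=0$, a contradiction. ∎

## 3. Finite-time blow-up

Let $\mathcal H^s$ stand for $A+H^s(\mathbb R)$, $H^s(\mathbb T)$ or $H^s(\mathbb R)$, according to the boundary condition. The usual contraction argument (cf. [13]) gives a unique maximal solution on $[0,T^*(q_0))$ for $q_0\in\mathcal H^1$. The lifespan $T^*$ is lower semicontinuous. Higher regularity persists up to $T^*$, and if $T^*<\infty$, then $\|q(t)\|_{L^\infty}$ is unbounded as $t\uparrow T^*$.

We say that $q_0$ *blows up stably* if $T^*$ is bounded on an $\mathcal H^1$-neighborhood of $q_0$. Such data form an open set in $\mathcal H^1$, and hence in every finer topology. So only density has to be proved.

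By semicontinuity, it suffices to bound $T^*$ for the $\mathcal H^3$ data in a neighborhood. Their solutions are classical.

### 3.1 Localized perturbations of the plane wave

By scaling we may take $A=1$. Put $f(k)=(k^2+1)^{1/2}\sim k$ and
$$\mathcal E(k)=\frac12\begin{pmatrix}\omega+\omega^{-1}&\omega-\omega^{-1}\\ \omega-\omega^{-1}&\omega+\omega^{-1}\end{pmatrix},\qquad \omega=\Big(\frac{k-i}{k+i}\Big)^{1/4}.$$
The germ $\mathcal E$ generates the plane wave. It has $Z_{\mathcal E}=\varnothing$ and $\Psi_{\mathcal E}=e^{it\sigma_3}\mathcal Ee^{-if(x+2kt)\sigma_3}$.

Apply Proposition 3 at the single point $\lambda=-i/\sqrt2$. Take $v=(1,i(k+\mu))^T$, where $\mu$ is the branch of $\sqrt{k^2+1}$ with $\mu(\lambda)=1/\sqrt2$. Then
$$\psi=e^{it\sigma_3}e^{i\mu(x+2kt)}v,\qquad K=(1+i)e^{i\sqrt2x+2t}.$$
With $c=e^{-2}/(1+i)$ we obtain a germ $P$, with $R_0=2$, for which
$$\tau=1-\mathsf e,\qquad q_P=e^{2it}\frac{1+i\mathsf e}{1-\mathsf e},\qquad r_P=e^{-2it}\frac{1-i\mathsf e}{1-\mathsf e},\qquad \mathsf e=e^{i\sqrt2x+2(t-1)}.\tag{3.1}$$
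This is a singular solution of Akhmediev type (cf. [17]). It satisfies $r_P(x,t)=\bar q_P(-x,t)$. It has a crossing at $(0,1)$, with $g(t)=i\sqrt2(t-1)$.

Let $w\ge1$ be continuous with $\ln w(x)=o(|x|)$. For an integer $s\ge1$, let $H^s_w$ have the norm $\sum_{j\le s}\|w\,\partial^ju\|_{L^2}$.

**Theorem 1** (Localized perturbations). *Consider (1.1), (1.2a). The perturbations $u$ for which $A+u$ blows up stably form an open dense subset of $H^s_w$ and of the Schwartz space.*

*More precisely, for every $u_0\in C_c^\infty(\mathbb R)$ and all large $T$ there is $u_T\in C_c^\infty(\mathbb R)$ such that $T^*\le T+2A^{-2}$ on an $\mathcal H^1$-neighborhood of $A+u_T$, and*
$$\|u_T-u_0\|_{H^s_w}\le e^{-(2A^2-o(1))T},\qquad T\to\infty,$$
*for every $s$ and $w$.*

*Proof.* See Appendix A. ∎

The exponent $2A^2$ is the largest linear growth rate of the plane wave.

### 3.2 The periodic problem

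For matrix functions define
$$F^\sharp(x,t,k)=\Lambda\overline{F(-\bar x,\bar t,-\bar k)}\Lambda^{-1},\qquad \Lambda=\begin{pmatrix}0&\sigma\\1&0\end{pmatrix}.$$
If $P^\sharp=P$, then $J^\sharp=J$. Hence $\mathcal T_P^\sharp=\mathcal T_P$, $\Psi_P^\sharp=\Psi_P$, and $r_P(x,t)=\sigma\bar q_P(-x,t)$ for real $x,t$.

Call $P$ a *finite-gap germ* if $P^\sharp=P$, the set $Z_P$ does not meet $\mathbb R\times\{0\}$, and
$$\Psi_P(x+2\pi,t,k)=\Psi_P(x,t,k)e^{-2\pi ip(k)\sigma_3}\tag{3.2}$$
at $t=0$, where $p-k$ is analytic and vanishes at infinity. We call $q_P(\cdot,0)$ a *finite-gap datum*.

For such a germ, the monodromy $\mathcal M=Pe^{-2\pi ip\sigma_3}P^{-1}$ is entire, and
$$J(x+2\pi,t)=\mathcal M^{-1}J(x,t)e^{2\pi i(k-p)\sigma_3}.$$
So $Z_P$ is periodic in $x$, and (3.2) holds for all $t$. The symmetry gives $\overline{p(-\bar k)}=-p(k)$.

**Proposition 5.** *Finite-gap data are dense in $H^s(\mathbb T)$ for every $s$.*

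*Proof.* See Appendix B. ∎

The momentum
$$\mathcal I(q_0)=\int_0^{2\pi}q_0'(x)\,\bar q_0(-x)\,dx$$
is a continuous quadratic form. It is nonzero at $e^{ix}+ie^{-ix}$, and therefore on an open dense set. The next statement is the main step.

**Proposition 6.** *A finite-gap datum with $\mathcal I\neq0$ is a $C^\infty$ limit of finite-gap data whose singular sets contain real points with $t>0$.*

*Proof.* See Appendix C. ∎

**Proposition 7.** *Let $P$ be a finite-gap germ with $q_P\not\equiv0$, and let $Z_P$ contain a real point with $t>0$. Then $q_P(\cdot,0)$ is a $C^\infty$ limit of finite-gap data with crossings.*

*Proof.* By periodicity there is a real point $(x_*,t_*)\in Z_P$ with least $t_*>0$.

First we show that $Z_P$ contains no piece of the complex line $t=t_*$. Let $a$ and $b$ be the orders of the meromorphic functions $q_P$ and $r_P$ along that line. Dividing the equations (2.1) by $q_P$ and $r_P$ gives, at generic $x$,
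$$2q_Pr_P=\frac{-ia}{t-t_*}+O(1)=\frac{ib}{t-t_*}+O(1).$$
So $a+b=0$. Then $q_Pr_P$ has no pole along the line, and $a=b=0$. At generic $x$, the $t$-equation now shows that $M_{\rm in}$ has a limit as $t\to t_*$. By the maximum principle, so does $M_{\rm out}$. Thus (2.4) is solvable at generic points of the line.

By the Weierstrass preparation theorem, $Z_P$ therefore has a smooth branch $x=g(t)$ over an interval $(t_*-\epsilon,t_*)$, with $g(t)\to x_*$ as $t\to t_*$. By minimality, $\operatorname{Im}g\ne0$ on this interval. So there are $t_1$ arbitrarily close to $t_*$ with $\operatorname{Im}g'(t_1)\ne0$.

Put $y=\operatorname{Im}g(t_1)$, which is arbitrarily small, and $\tilde P=M_{\rm out}(iy,0,k)$. This germ generates $q_P(x+iy,t)$ and has singular set $Z_P-(iy,0)$. It is a finite-gap germ, because $\sharp$ fixes the point $x=iy$. It has a crossing at $(\operatorname{Re}g(t_1),t_1)$. ∎

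**Theorem 2** (Periodic data). *Let $\sigma=\pm1$ and $s\ge1$. The data that blow up stably form an open dense subset of $H^s(\mathbb T)$ and of $C^\infty(\mathbb T)$.*

*Proof.* By Propositions 5–7, it suffices to show that a finite-gap datum with a crossing blows up stably. Take
$$h(\xi)=\frac{R^2}{R+|\xi|}.\tag{3.3}$$
On $\overline D$ we have $|k|\ge R/2$ and $|k||\operatorname{Im}k|\ge R^2/4$. For large $R$, it follows that $\operatorname{Im}p/\operatorname{Im}k\ge1/2$ there.

The matrix $N=\Psi_P(x,0,k)e^{ipx\sigma_3}$ is periodic in $x$ and bounded with its inverse. Perturb the datum by at most $\delta'$ in $H^1$, and apply Proposition 1 with $\mu=p$. Then
$$\varepsilon\le C\delta'|k|^{-1}\big(1+|\operatorname{Im}k|^{-1}\big)\le C\delta'.$$
So the perturbed data have a Weyl matrix $P\mathcal N$ with $\mathcal N=I+O(\delta')$. Since $\operatorname{Im}\vartheta$ is bounded on $\mathcal R\times\Gamma$, condition (2.7) holds for small $\delta'$. Proposition 4 with $T=0$ gives $T^*\le t_*+1$. ∎

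### 3.3 Zero background

**Theorem 3** (Zero background). *Let $\sigma=\pm1$ and $s\ge1$. The data that blow up stably form an open dense subset of $H^s(\mathbb R)$.*

*Proof.* Apply Proposition 3 to the germ $I$, with $\eta>0$ and
$$\lambda_1=2i\eta,\quad v_1=(0,1)^T,\qquad \lambda_2=-i\eta,\quad v_2=(1,0)^T,\qquad c_1=c_2=3\eta.$$
The resulting germ $P$ generates a singular soliton (cf. [2, 13]):
$$\tau=1+e^{-6\eta x-12i\eta^2t},\qquad q_P=\frac{6i\eta e^{-2\eta x+4i\eta^2t}}{\tau},\qquad r_P=\frac{-6i\eta e^{-4\eta x-16i\eta^2t}}{\tau}.$$
It has a crossing at $(0,\pi/(12\eta^2))$. At $t=0$, both $q_P$ and $r_P$ are $O(\eta^{1/2})$ in $H^s$, and $\mathcal B^{\pm1}$ are bounded for $x\in\mathbb R$, $|k|\ge R_0$.

Given $u_0\in C_c^\infty$, fix a small $\eta$ and consider
$$q_0(x)=u_0(x)+q_P(x-L,0)+\sigma\bar r_P(-x-L,0)+v(x),\qquad \|v\|_{H^1}\le\delta'.$$
Translate the pair $(q_0,r_0)$ by $L$. Its potential becomes $U_P(\cdot,0)+u_1+u_2$, where $u_2$ comes from $v$. The term $u_1$ is bounded in $W^{1,1}(\mathbb R)$ uniformly in $L$, and tends to zero in $W^{1,1}(|x|\le L/2)$ as $L\to\infty$.

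Use the contour (3.3) and Proposition 1 with $N=\mathcal B$, $\mu=k$. Then $\sup\varepsilon\le C/R+C\delta'$, which is small for large $R$ and small $\delta'$. Fix such an $R$. On $\overline D$ we have $|k|^{-1}e^{-L|\operatorname{Im}k|}\le1/L$. Hence (2.3) gives $|\mathcal N(0)-I|\le o(1)+C\delta'$ as $L\to\infty$. Proposition 4 with $T=0$ applies for large $L$ and small $\delta'$. ∎

## Appendix A

*Proof of Theorem 1.* Let $A=1$, and let $P$ be the germ of (3.1), with $\mathcal R$ and $\delta$ from Proposition 4. Fix $u_0\in C_c^\infty$. We choose parameters in the order $R$, $T$, $\delta'$. Constants $C$ may depend on $u_0$, but not on these parameters.

**The contour.** For $T\ge1$ put
$$h(\xi)=\max\Big\{R-|\xi|,\ \frac1{T(1+|\xi|)}\Big\}.$$
This function is admissible. On $\overline D$ we have $|k|\ge R/\sqrt2$ and $|k||\operatorname{Im}k|\ge1/(2T)$.

From $f-k=1/(f+k)$ we get
$$\operatorname{Im}f=\frac{|f+k|^2-1}{|f+k|^2+1}\operatorname{Im}k.$$
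Thus $1/2\le\operatorname{Im}f/\operatorname{Im}k\le1$ and $|\operatorname{Im}(kf)|\le3|k||\operatorname{Im}k|$ on $\overline D$. Consequently
$$2|\operatorname{Im}(\vartheta+2kfT)|\le C_1T|k||\operatorname{Im}k|,\qquad (x,t)\in\mathcal R,\tag{A.1}$$
where $C_1$ depends only on $\mathcal R$.

**The data.** Let $L$ be the least multiple of the period $\sqrt2\pi$ of (3.1) with $L\ge C_1RT$. Let $\chi$ be a real even cutoff, equal to 1 for $L\le|x|\le3L$ and supported in $L-1\le|x|\le3L+1$, with derivatives bounded independently of $L$. Put
$$u_T=u_0+\chi\cdot\big(e^{2iT}q_P(\cdot,-T)-1\big).$$
The expression in parentheses and its derivatives are $O(e^{-2T})$, while $L=O(T)$. This gives the stated bound for $u_T-u_0$.

Take $q_0=1+u_T+v$ with $v\in H^3$ and $\|v\|_{H^1}\le\delta'$. If $(q,r)$ is the corresponding solution, then
$$e^{-2iT}q(x+2L,t+T),\qquad e^{2iT}r(x+2L,t+T)$$
solve (2.1) with data at $t=-T$. Since $\chi$ is even and (3.1) has the nonlocal symmetry, the potential of these data is
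$$U_P(\cdot,-T)+u_1+u_2+u_3.$$
Here $u_1$ comes from $u_0$ and is bounded in $W^{1,1}$. The term $u_2$ comes from $\chi-1$ and is $O(e^{-2T})$ in $C^1$. Both vanish for $|x|\le L$ when $T$ is large. The term $u_3$ comes from $v$.

**The Weyl matrix.** We have
$$\Psi_P(x,-T,k)=N(x,k)e^{-ifx\sigma_3}e^{2ikfT\sigma_3},\qquad N=\mathcal B(x,-T,k)e^{-iT\sigma_3}\mathcal E(k).$$
By (2.6) and (3.1), $N^{\pm1}$ are bounded uniformly in $T$. Apply Proposition 1 with $\mu=f$, and put $\epsilon=R^{-1}+Te^{-2T}$. On $\overline D$,
$$\sup_x\varepsilon(x)\le C\epsilon+CT\delta',\qquad \varepsilon(0)\le C\epsilon\,e^{-L|\operatorname{Im}k|}+CT\delta'.$$
When $\epsilon$ and $T\delta'$ are small, we obtain a Weyl matrix $N(0,k)\mathcal N_1(k)$ with
$$|\mathcal N_1-I|\le C\epsilon\,e^{-L|\operatorname{Im}k|}+CT\delta'.$$
Multiplying it on the right by the bounded diagonal matrix $e^{2i(kf-k^2)T\sigma_3}$ gives another Weyl matrix. This one has the form required in Proposition 4, with
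$$\mathcal N=e^{-2ikfT\sigma_3}\mathcal N_1e^{2ikfT\sigma_3}.$$

By (A.1), the left side of (2.7) is at most $Ce^{C_1T|k||\operatorname{Im}k|}|\mathcal N_1-I|$. There are two cases on $\Gamma$.

- Where $h(\xi)=1/(T(1+|\xi|))$, we have $T|k||\operatorname{Im}k|\le1$.
- Elsewhere $|k|\le R$, so $C_1T|k||\operatorname{Im}k|\le L|\operatorname{Im}k|$.

In both cases the left side of (2.7) is at most
$$C\epsilon+CT\delta'e^{C_1TR^2}.$$
Choose $R$ large, then any sufficiently large $T$, and then $\delta'$ small. Condition (2.7) holds, so there is no classical solution on $[-T,2]$. Thus $T^*(q_0)\le T+2$.

Finally, $C_c^\infty$ is dense in $H^s_w$ and in the Schwartz space, and $u_T\to u_0$ in each of them. ∎

## Appendix B

*Proof of Proposition 5.* We may assume that $s\ge3$ is an integer. Write $e_n=e^{inx}$, let $\langle\cdot\rangle$ denote the mean, and let $\mathsf P$ remove the mean. All estimates are uniform for $(q,r)$ in a bounded subset of $H^s\times H^s$.

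**Closing the large gaps.** Put $k=n/2+z$ with $|z|\le1/4$, and $\psi=(e^{-inx/2}u,\ e^{inx/2}v)^T$. We look for periodic $u,v$ with prescribed means such that
$$u'+izu-qe_nv=\alpha,\qquad v'-izv+re_{-n}u=\beta,\tag{B.1}$$
where $\alpha,\beta$ are constants. If $\alpha=\beta=0$, then $\psi$ solves the $x$-equation.

For means $(0,1)$, eliminating $u$ gives
$$v=1-(\partial-iz)^{-1}\mathsf P\,r\,L_n\,q\,v,\qquad L_n=e_{-n}(\partial+iz)^{-1}\mathsf Pe_n.$$
The symbol of $L_n$ at frequency $m$ is $O((1+|m+n|)^{-1})$, which is $O((1+|m|)/|n|)$. So $L_n:H^s\to H^{s-1}$ has norm $O(1/n)$.

For large $|n|$ there is therefore a unique solution $(u_2,v_2)$, with $\|v_2-1\|_{H^s}=O(1/n)$. Taking means in (B.1) gives
$$\alpha_2=-\hat q_{-n}+O(|n|^{-s-1}),\qquad \beta_2=-iz+O(1/n).$$
Likewise, means $(1,0)$ give a solution $(u_1,v_1)$ with constants $\beta_1$ and $\alpha_1=iz+O(1/n)$. From
$$(u_1v_2-u_2v_1)'=\alpha_1v_2+\beta_2u_1-\alpha_2v_1-\beta_1u_2$$
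we get $\alpha_1+\beta_2=0$.

By Rouché's theorem, $\alpha_1$ has a unique zero $z_n$ in the disc, and $z_n=O(1/n)$ depends continuously on $(q,r)$. Put $b_n^+=-\alpha_2(z_n)$ and $b_n^-=\beta_1(z_n)$. If both vanish, then the monodromy satisfies
$$\mathcal M(n/2+z_n)=(-1)^nI.\tag{B.2}$$

Now let $r=\sigma\bar q(-x)$. The map $(u,v)\mapsto(\sigma\bar v(-x),\bar u(-x))$ takes (B.1) for $(n,z)$ to (B.1) for $(-n,-\bar z)$. Up to sign, it interchanges the two solutions. Hence $|b^-_{-n}|=|b_n^+|$, and it suffices to make $b_n^+=0$ for all large $|n|$.

Let $q^0$ be a trigonometric polynomial, let $n_0$ be large, and put $q=q^0+\sum_{|n|\ge n_0}c_ne_{-n}$. The set $\{|c_n|\le C|n|^{-s-1}\}$ is convex and compact in $H^s$, with radius $O(n_0^{-1/2})$. The continuous map $c_n\mapsto c_n-b_n^+(q)$ preserves it. Schauder's theorem gives $q$ arbitrarily close to $q^0$ for which (B.2) holds for all $|n|\ge n_0$.

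**The germ.** For $|x|\le2\pi$, the fundamental solution has the standard asymptotics
$$\mathcal T(x,k)=e^{-ikx\sigma_3}+O\big(e^{|x\operatorname{Im}k|}/|k|\big).\tag{B.3}$$
Let $Y$ be the traceless part of $\mathcal M$. Then $Y/Y_{11}=\sigma_3+O(1/k)$ outside the discs $|k-n/2|<1/8$. For large $|n|$, the function $Y_{11}$ has exactly one zero in the $n$th disc, and the whole matrix $Y$ vanishes there by (B.2). By the maximum principle, $Y/Y_{11}$ is analytic at infinity.

Let $G=\sigma_3+O(1/k)$ be the scalar multiple of $Y$ with $G^2=I$. Put
$$\Pi[G]=\frac{(G+\sigma_3)\sigma_3}{\sqrt{2+2G_{11}}}.\tag{B.4}$$
This matrix has determinant 1, and its columns are eigenvectors of $G$ with eigenvalues $1$ and $-1$. Thus $P=\Pi[G]$ is a germ. Since $\mathcal M^\sharp=\mathcal M^{-1}$, we have $G^\sharp=-G$ and $P^\sharp=P$.

The matrix $P^{-1}\mathcal MP$ is diagonal with determinant 1. Apply (B.3) to its first entry for $\operatorname{Im}k\ge0$, and to its second for $\operatorname{Im}k\le0$. This shows that it equals $e^{-2\pi ip\sigma_3}$ with $p=k+O(1/k)$.

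Finally, $\mathcal TPe^{ikx\sigma_3}=I+O(1/k)$ for $0\le x\le2\pi$. For each column, this follows from (B.3) at $x$ in one half-plane, and from (B.3) at $x-2\pi$ in the other. By periodicity it holds for every real $x$. So (2.4) is solvable on $\mathbb R\times\{0\}$ and reproduces $q$. ∎

## Appendix C

*Proof of Proposition 6.* Let $P$ be a finite-gap germ with $\mathcal I\ne0$; we omit the subscript $P$. Suppose that the assertion is false. In particular, $Z$ has no real point with $t\ge0$.

**Step 1: a nonvanishing condition.** For large $|n|$, $n\in\mathbb Z$, let $\lambda_n=p^{-1}(n)$. Then $\lambda_n=n+O(1/n)$ and $\lambda_{-n}=-\bar\lambda_n$.

For $a=(n,j)$, $j\in\{1,2\}$, put $\lambda_a=\lambda_n$ and $a'=(-n,3-j)$, and let $v_a$ be the $j$th column of $P$. Apply Proposition 3 with a finite index set $\mathcal A=\mathcal A'$ whose points $\lambda_a$ are distinct, and with
$$c_{a'}=\sigma\bar c_a.\tag{C.1}$$

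By (3.2), the vectors $\psi_a(\lambda_a)$ and the matrix $K$ are periodic in $x$. Hence so is $\mathcal B$. Moreover $\Lambda\overline{v_a(-\bar k)}=\pm v_{a'}(k)$, so (C.1) gives $n_a^\sharp=n_{a'}$. The pole conditions determine $\mathcal B$ uniquely, by Liouville's theorem. Thus $\mathcal B^\sharp=\mathcal B$.

For small $c$ we therefore obtain finite-gap data, and they tend to the given datum as $c\to0$. By our assumption and Proposition 3, there is $c_{\mathcal A}>0$ such that
$$\tau(x,t)\ne0\quad\text{for all }x\in\mathbb R,\ t\ge0,\ \max_a|c_a|\le c_{\mathcal A}.\tag{C.2}$$

**Step 2: a priori bounds.** Put $G=\Psi\sigma_3\Psi^{-1}$. It is analytic at infinity and satisfies $G^\sharp=-G$. From $G_x=[\mathcal U,G]$ and $G^2=I$ we find
$$G=\sigma_3+\frac{iU}{k}+\frac{iV}{2k^2}+\frac{G_3}{k^3}+\dots,\qquad (G_3)_{11}=-\frac i4(q_xr-qr_x).\tag{C.3}$$

At $(0,0)$, the matrix $G$ is proportional to the traceless part of the entire matrix $\mathcal M$. So $G/G_{11}$ is rational there. Thus $G=X/\gamma$, where $X=\sigma_3k^m+\dots$ is a polynomial and $\gamma^2=-\det X$. At any other point, $X:=\gamma G=\mathcal TX(0,0,k)\mathcal T^{-1}$ is entire with polynomial growth. It is therefore a polynomial with the same leading term.

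*We claim that the coefficients of $X(0,t,\cdot)$ are bounded for $t\ge0$.*

If $\sigma=-1$, the relation $\mathcal T^\sharp=\mathcal T$ says that $\mathcal T(0,t,k)\in SU(2)$ for imaginary $k$. The claim follows by interpolation.

Let $\sigma=1$ and $x=0$. Then $K_{a'b'}=\overline{K_{ab}}$. If $|\eta_a|=1$ and $\eta_{a'}=\bar\eta_a$, then
$$\min_a|(K\eta)_a|<1/c_{\mathcal A}.\tag{C.4}$$
Otherwise $c_a=\eta_a/(K\eta)_a$ would satisfy (C.1) and make $\tau=0$, contrary to (C.2).

Take first $\mathcal A=\{a,a'\}$. Maximizing over the phase of $\eta_a$ shows that $|K_{aa}|+|K_{aa'}|$ is bounded in $t$.

Next take $\mathcal A=\{a,a',b,b'\}$. The phases of $\eta_a$ and $\eta_b$ can be chosen so that
$$|K_{ab}\eta_b+K_{ab'}\bar\eta_b|=|K_{ba}\eta_a+K_{ba'}\bar\eta_a|=|K_{ab}|+|K_{ab'}|.$$
The other terms of $K\eta$ are already bounded. So (C.4) bounds $K_{ab}$.

Consequently $\Psi(\lambda_n)^{-1}\Psi(\lambda_l)$ is bounded in $t$ for any two distinct large positive integers $n,l$. Hence so is $\operatorname{tr}X(\lambda_n)X(\lambda_l)$. Interpolating on two disjoint sets of $m+1$ points, we bound all coefficients of the polynomial $\operatorname{tr}X(k)X(k')$.

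Its coefficient of $k'^m$ is $2X_{11}(k)$. So $X_{11}$ and $X_{12}X_{21}=\gamma^2-X_{11}^2$ are bounded. Since $G^\sharp=-G$, we have $|X_{12}|=|X_{21}|$ for large imaginary $k$. This proves the claim.

By (C.3), $X_x=[\mathcal U,X]$ is an autonomous polynomial system for the coefficients of $X$. So there is $x_0>0$ such that $X$, $U$ and $V$ are bounded for $|x|\le x_0$, $t\ge0$.

In this region, $\Psi$ equals $\Pi[G]=I+O(1/k)$ times a diagonal matrix of determinant 1; see (B.4). The first row of (2.2) gives
$$(\ln\Psi_{11})_x=-ik+O(1/k),\qquad (\ln\Psi_{11})_t=-2ik^2+O(1).$$
Hence, uniformly for $|x|\le x_0$, $t\ge0$ and $|k|\ge R_1$ with some fixed $R_1$,
$$\Psi=N(x,t,k)\,e^{-i(kx+\phi(t,k))\sigma_3},\qquad N=I+O(k^{-1}),\qquad N_k=O(k^{-2}).\tag{C.5}$$
Here $N=\Pi[G]$ at $x=0$. The function $\phi$ is analytic in $k$ and satisfies
$$\phi=2k^2t+O(1+t),\qquad \overline{\phi(t,-\bar k)}=\phi(t,k).$$

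**Step 3: an unstable mode.** By Montel's theorem, there are times $t_j\to\infty$ such that
$$\phi(t_j,k)/t_j\to E(k)=2k^2+O(1),\qquad \overline{E(-\bar k)}=E(k).$$
Differentiating (2.2) in $k$ gives
$$\partial_t\operatorname{tr}(\sigma_3\Psi^{-1}\Psi_k)=\operatorname{tr}(G\mathcal V_k),\qquad \partial_x\operatorname{tr}(\sigma_3\Psi^{-1}\Psi_k)=-2iG_{11}.$$
Average the first identity over $[0,t_j]$ at $x=0$, using (C.5). It follows that $\gamma E'$ is a polynomial. The second identity and (3.2) give
$$p'(k)=\frac1{2\pi}\int_0^{2\pi}G_{11}(x,0,k)\,dx.$$
So $\gamma p'$ is a polynomial too. By (C.3), the coefficient of $k^{-3}$ in $p'$ is a nonzero multiple of $\mathcal I$. Therefore *$p$ is not odd*.

*We claim that $\operatorname{Im}E(\lambda_n)\ne0$ for arbitrarily large $n$.*

Suppose not, and put $F=E\circ p^{-1}$. Then $F(-n)=\overline{F(n)}=F(n)$ for all large $n$. Since $F$ is meromorphic at infinity, it is even. Define near infinity the involution
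$$\iota(k)=p^{-1}(-p(k))=-k+O(1/k).$$
The functions
$$\rho=E'/p'=F'(p),\qquad \kappa=(p'/\rho')^2=F''(p)^{-2}$$
are rational in $k$. They satisfy $\rho\circ\iota=-\rho$ and $\kappa\circ\iota=\kappa$.

By Lüroth's theorem, the field $\mathbb C(\rho,\kappa)$ is generated by one rational function $\varpi(k)$. We may assume that $\varpi(\infty)=\infty$. This pole is simple, because $\rho\sim4k$. Now
$$p'^2=\kappa\rho'^2=H(\varpi)\,\varpi'^2$$
for a rational function $H$. Since $p'\to1$ at infinity, $H(\infty)$ is finite and nonzero. A finite pole of $\varpi$ would thus be a pole of $p'^2$ of order at least four.

But $\Delta=\cos2\pi p=\frac12\operatorname{tr}\mathcal M$ is entire, so
$$p'^2=\frac{\Delta'^2}{4\pi^2(1-\Delta^2)}$$
has at most simple poles. Hence $\varpi$ is linear, and $k$ is a rational expression in $\rho$ and $\kappa$.

It follows that $\iota(k)$ is the same expression in $-\rho(k)$ and $\kappa(k)$, so $\iota$ is rational. A rational involution has degree one. By its expansion at infinity, $\iota(k)=-k$. Then $p$ is odd, a contradiction. The claim is proved.

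**Step 4: a zero of $\tau$.** Replacing $n$ by $-n$ if necessary, we find $n$ with $|n|$ as large as we wish and $\operatorname{Im}E(\lambda_n)>0$. Then $\zeta=e^{-i\phi(t_j,\lambda_n)}$ tends to infinity with $j$.

Take $\mathcal A=\{a,a'\}$ with $a=(n,1)$. For $t=t_j$ and $|x|\le\pi/|n|\le x_0$, formula (C.5) gives
$$K_{aa'}=-\frac{|\zeta|^2e^{-2inx}}{2n}\big(1+O(1/n)\big),\qquad K_{aa},\,K_{a'a'}=O\big(|\zeta|^2n^{-2}\big).$$
Choose $c_a=2|n|\theta/|\zeta|^2$ and $c_{a'}=\sigma c_a$, with $1/2\le\theta\le2$. Then, uniformly in $j$,
$$\tau=1-\sigma\theta^2e^{-4inx}+O(1/n).$$

Pick $x_1\in[0,\pi/(4|n|)]$ with $\sigma e^{-4inx_1}=1$, and consider the rectangle
$$1/2\le\theta\le2,\qquad |x-x_1|\le\pi/(8|n|).$$
On its boundary, the main term has winding number $\pm1$ and is bounded away from zero by an absolute constant. So if $|n|$ is fixed large enough, $\tau$ vanishes in this rectangle for every $j$. Since $c_a\to0$ as $j\to\infty$, this contradicts (C.2). ∎

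## References

1. M.J. Ablowitz, X.-D. Luo and Z.H. Musslimani, Inverse scattering transform for the nonlocal nonlinear Schrödinger equation with nonzero boundary conditions, J. Math. Phys. 59 (2018) 011501.
2. M.J. Ablowitz and Z.H. Musslimani, Integrable nonlocal nonlinear Schrödinger equation, Phys. Rev. Lett. 110 (2013) 064105.
3. D. Bilman and P.D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, Comm. Pure Appl. Math. 72 (2019) 1722–1805.
4. G. Biondini and D. Mantzavinos, Long-time asymptotics for the focusing nonlinear Schrödinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability, Comm. Pure Appl. Math. 70 (2017) 2300–2365.
5. J. Chen, Y. Lu and B. Wang, Global Cauchy problems for the nonlocal (derivative) NLS in $E^s_\sigma$, arXiv:2207.04485.
6. R.R. Coifman, A. McIntosh and Y. Meyer, L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. 116 (1982) 361–387.
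7. P. Djakov and B. Mityagin, Instability zones of periodic 1-dimensional Schrödinger and Dirac operators, Russian Math. Surveys 61 (2006) 663–766.
8. N. Ercolani, M.G. Forest and D.W. McLaughlin, Geometry of the modulational instability III, Physica D 43 (1990) 349–384.
9. L.D. Faddeev and L.A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987.
10. H. Flaschka, M.G. Forest and D.W. McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg–de Vries equation, Comm. Pure Appl. Math. 33 (1980) 739–784.
11. A.S. Fokas, A.R. Its, A.A. Kapaev and V.Yu. Novokshenov, Painlevé Transcendents: The Riemann–Hilbert Approach, AMS, 2006 (background for Section 2.2).
12. V.B. Matveev and M.A. Salle, Darboux Transformations and Solitons, Springer, 1991 (background for Proposition 3).
13. F. Genoud, Instability of an integrable nonlocal NLS, arXiv:1612.03139.
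14. S. Kotani, Y. Wang, J. Xu and S. Zhang, Global flows for the cubic nonlinear Schrödinger equation without decay assumptions, arXiv:2609.23324.
15. Ya. Rybalko and D. Shepelsky, Asymptotic stage of modulation instability for the nonlocal nonlinear Schrödinger equation, arXiv:2106.10960.
16. Ya. Rybalko and D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.
17. P.M. Santini, The periodic Cauchy problem for PT-symmetric NLS, I: the first appearance of rogue waves, regular behavior or blow up at finite times, J. Phys. A 51 (2018).
18. G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHÉS 61 (1985) 5–65.
19. B. Yang and J. Yang, General rogue waves in the nonlocal PT-symmetric nonlinear Schrödinger equation, arXiv:1711.05930.
20. Y. Zhao and E. Fan, Existence of global solutions to the nonlocal Schrödinger equation on the line, Stud. Appl. Math. 152 (2024).
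21. X. Zhou, The Riemann–Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989) 966–986.
22. X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989) 895–938.
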